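\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large Levels of Quasiperiodic Functions on the Plane\\ and Chords of Plane Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

{\bf Abstract:}
{\it An elementary proof is given of Novikov's theorem that, for an open dense family of quasiperiodic functions with four periods, all level components lie in straight strips parallel to a stable integral hyperplane. The theory of three periods is not used. A one-page argument based on the universal chord theorem settles all levels except at most one, for any number of periods and any continuous function. A perturbation argument removes the remaining level in the case of four periods.}

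\vspace{0.3cm}

Let $f$ be a continuous function on $\R^m$ with the lattice of periods $\Z^m$, that is, a function on the torus $T^m$. Let $\Pi$ be a point of the Grassmannian $G$ of 2-dimensional subspaces of $\R^m$. We call the planes $x+\Pi$ {\bf leaves}. The restriction of $f$ to a leaf is a quasiperiodic function, and the connected components of its levels are called {\bf trajectories}. For smooth $f$ they consist of orbits of the Hamiltonian $f$ in a constant Poisson bracket of rank 2.

\medskip
{\bf Problem:} When does every trajectory lie in a straight strip, and when does this survive a perturbation of $f$ and $\Pi$?
\medskip

The case $m=3$ comes from the conductivity of metals \cite{N1}. It was treated by Zorich \cite{Z} near rational planes and by Dynnikov \cite{D1,D2} in general. The case $m=4$ is the subject of Theorem 1 of Novikov's note \cite{N2}. That theorem concerns an open dense family of functions and planes close to rational ones. It says that each trajectory is compact or lies in a strip parallel to an integral hyperplane, and that the picture is stable outside a set of levels of codimension one. The note contains only an idea of the proof, and the rational directions in it cannot be prescribed in advance (see Remark 1). Dynnikov and Novikov \cite{DN} corrected the statement and proved it by applying the three-periodic theory to a family of 3-tori. We know of no simpler proof in the literature.

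A {\bf path} will always lie in a single leaf; paths in open sets may be taken polygonal. A set {\bf percolates} if it contains paths of arbitrarily large diameter. Put
$$\alpha=\inf\{a:\{f<a\}\mbox{ percolates}\},\qquad
\beta=\sup\{b:\{f>b\}\mbox{ percolates}\}.$$
We shall see that $\alpha\le\beta$. If $\alpha<\beta$, we say that there is a {\bf gap}. For $m\ge3$, a plane is {\bf generic} if none of its nonzero vectors lies in two different rational hyperplanes. The leaves of a generic plane are dense in $T^m$, and the nongeneric planes form a countable union of hypersurfaces in $G$.

The pair $(f,\Pi)$ is {\bf stable} if there are numbers $b<a$ and $W$ and an integral linear form $\mu$ with the following property. For all $(f',\Pi')$ near $(f,\Pi)$ in $C^0(T^m)\times G$, the form $\mu$ is nonzero on $\Pi'$ and varies by at most $W$ along every path in $\{f'<a\}$ and every path in $\{f'>b\}$. Each level of $f'$ is contained in one of these two open sets. So all trajectories of all nearby pairs lie in strips of bounded width parallel to $\Pi'\cap\ker\mu$. Stable pairs form an open set.

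\begin{thm}
Let $m\ge2$, let $f$ be continuous, let the leaves be dense in $T^m$, and let $\alpha<\beta$. Then there is a direction $u$ in $\Pi$, contained in a rational hyperplane, with the following property. Whenever $\alpha<b<a<\beta$, all paths in $\{f<a\}$ and in $\{f>b\}$ lie in strips of bounded width parallel to $u$. If only one rational hyperplane contains $u$, as happens for every generic $\Pi$, then the pair is stable, with this hyperplane as $\ker\mu$ and with these $a,b$.
\end{thm}

We call $u$ the {\bf direction of the gap}. Outside $[\alpha,\beta]$ all trajectories are compact. Applying Theorem 1 to the closure of a leaf, we see that for {\it every} quasiperiodic function the trajectories are compact or lie in strips, except possibly on the single level $\alpha=\beta$. The second theorem removes this level.

\begin{thm}
Stable pairs are dense in $C^\infty(T^4)\times G$.
\end{thm}

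Together the two theorems give the theorem of \cite{N2}.

\head{Corollary.} {\it Let $m=4$, and let $O\subset \R P^3\times \R P^3$ be a nonempty open set. For every $f$ in an open dense subset of $C^\infty(T^4)$ there are rational directions $l_1,l_2$, neighborhoods $U_j\ni l_j$ with $U_1\times U_2\subset O$, and an integral hyperplane with the following properties.

For all $l'_j\in U_j$ and all $b_1,b_2,c$, every component of the level $f=c$ in the plane $l'_1=b_1$, $l'_2=b_2$ lies in a strip of bounded width parallel to this hyperplane. The same neighborhoods, width and hyperplane serve for all functions close to $f$. The presence or absence of noncompact components also persists under small changes of all parameters, unless the plane is nongeneric or $c\in\{\alpha,\beta\}$.

For a residual set of functions $f$ this holds for all $O$ at once.}

\medskip
Several ingredients below are not new. The interval $[\alpha,\beta]$ and the comparison of nearby leaves come from \cite{D2,DMN,M}. The slicing of $T^4$ into 3-tori and the comparison of their intervals come from \cite{N2,DN}. Confining a curve by comparing it with its translates is an old idea from the theory of geodesics on the torus \cite{He}, and related facts on sums of plane continua can be found in \cite{W}. We start with three standard facts.

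\medskip
{\bf (A)} A path of given diameter can be projected to a nearby leaf of a nearby plane with little change in the values of $f$. Hence $\alpha$ is lower semicontinuous and $\beta$ is upper semicontinuous on $C^0(T^m)\times G$. Both are 1-Lipschitz in $f$. In particular, for $c\notin[\alpha,\beta]$ the trajectories have bounded diameter, and this persists under perturbation.

\medskip
{\bf (B)} {\it If two open sets cover a rectangle, then the first contains a path from bottom to top or the second contains a path from left to right} (the Hex theorem \cite{Ga}). Applied to large squares, this gives $\alpha\le\beta$.

Now take a pair near a stable one, a level $c\in(b,a)$, and a long rectangle whose height, measured by $\mu$, exceeds $W$. The set $\{f'\ne c\}$ has no path from bottom to top. So $\{|f'-c|<\eta\}$ has a path from left to right for every $\eta>0$. Let $\eta\to0$ and then let both ends of the rectangle go to infinity. We obtain a noncompact trajectory of level $c$ in every leaf. In particular, stable pairs have gaps.

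\medskip
{\bf (C)} A {\bf chord} of a path is a difference of two of its points. {\it If $v$ is a chord, then so is $v/k$ for every positive integer $k$} (the universal chord theorem, see Hopf \cite{H}). Indeed, let $e$ be horizontal, and suppose that $pe$ and $qe$, with $p,q>0$, are not chords of $K$. Extend $K$ by vertical rays, upward from a highest point and downward from a lowest point. The resulting set misses $K-pe$ and $K+qe$, and it separates a leftmost point of the former from a rightmost point of the latter. So $(p+q)e$ is not a chord either.

\medskip
The idea of the proof is that a single path on which $f$ is large, and which has one long chord, is a barrier for all paths on which $f$ is small.

\begin{lem}
Let $T,\eps>0$ and $\ell=2T(1+2T/\eps)$. Let $A,B$ be paths, $e\in\Pi$ a unit vector, and $x\in\R^m$. Suppose that

{\rm (i)} the set $A-B$ is at distance more than $2\eps$ from $\Z^m$;

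{\rm (ii)} every segment of length $T$ of the line $x+\R e$ has a point within $\eps$ of $\Z^m$;

{\rm (iii)} the strip $B+x+\R e$ lies in the leaf of $A$, and $A$ has points on both sides of it.

\noindent Then $\ell e$ is not a chord of $B$.
\end{lem}

\noindent{\it Proof.} A simple arc of $A$ divides a slightly wider strip into a left and a right part. For $j\in\Z$ choose $\theta_j\in[jT,(j+1)T]$ with $x+\theta_je$ within $\eps$ of $\Z^m$. By (i), the paths $B+x+(\theta_j+s)e$ with $|s|\le\eps$ miss $A$. For fixed $j$ they therefore lie in one part, the left one for $j\ll0$ and the right one for $j\gg0$.

Take $j$ such that $j$ and $j+1$ give different parts, and put $d=\theta_{j+1}-\theta_j\in(0,2T]$. Then no vector $re$ with $d\le r\le d+\eps$ is a chord of $B$. But $k=\lfloor\ell/d\rfloor$ is at least $2T/\eps$, so $d\le\ell/k\le d+\eps$. By (C), $\ell e$ is not a chord. $\square$

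\head{Proof of Theorem 1.}
Fix $a\in(\alpha,\beta)$ and $\delta>0$ with $a+4\delta<\beta$. Choose $\eps$ so that $f$ varies by less than $\delta$ over distances up to $2\eps$. Then (i) holds whenever $f<a+\delta$ on $A$ and $f>a+2\delta$ on $B$.

Paths in $\{f>a+4\delta\}$ have chords $v_n$ with $|v_n|\to\infty$. We may assume that $v_n/|v_n|\to u$. Let $E$ be the smallest rational subspace containing $u$. The line $\R u$ is dense in the torus $E/(E\cap\Z^m)$. By compactness there is $T$ such that (ii) holds for all $x$ within $\eps/2$ of $E+\Z^m$, both for $e=u$ and for all unit vectors $e\in E$ close to $u$.

Let $\ell$ be as in Lemma 1. By (C), our paths have the chords $v_n/\lfloor|v_n|/\ell\rfloor$, and these tend to $\ell u$. Adding a short segment to one of the paths, we get a path $B$ in $\{f>a+3\delta\}$ with the chord $\ell u$.

{\it Strips.} Since the leaves are dense, there is $R$ such that every disc of radius $R$ in every leaf has a point $x$ within $\eps/2$ of $\Z^m$. Suppose that the width across $u$ of a path $A$ in $\{f<a\}$ exceeds that of $B$ by more than $2R$. Then such a point $x$ can be chosen in the leaf containing $A-B$ so that (iii) holds with $e=u$. This contradicts the lemma. So the paths in $\{f<a\}$ lie in strips of bounded width parallel to $u$.

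The sets $\{f<a\}$ percolate and are nested, so $\pm u$ does not depend on $a$, and it is the limit direction of their long chords. The same argument applied to $-f$ therefore gives strips parallel to $u$ for $\{f>b\}$.

{\it Integrality.} Suppose that $E=\R^m$. Take a second direction $e\in\Pi$ close to $u$, and add a short segment to $B$ to produce the chord $\ell e$. The preceding argument bounds the width across $e$ as well. Then $\{f<a\}$ does not percolate, which is false. So $E\ne\R^m$.

{\it Stability.} Let $E=\ker\mu$, where $\mu$ is a primitive integral form. It is nonzero on $\Pi$ because the leaves are dense. For $\Pi'$ near $\Pi$, let $e\in\Pi'\cap E$ be the unit vector near $u$. A linear map close to the identity takes $\Pi$ to $\Pi'$ and $u$ to $e$. It takes $B$ to a path $B'$ in $\{f>a+2\delta\}$ with the chord $\ell e$.

Condition (ii) now holds whenever $\mu(x)\in\Z$. If the variation of $\mu$ along a path $A$ of $\Pi'$ exceeds its variation along $B'$ by more than 1, then one such $x$ satisfies (iii). By the lemma, $A$ does not lie in $\{f<a+\delta\}$. This set contains $\{f'<a\}$ when $|f'-f|<\delta$. The set $\{f'>b\}$ is treated in the same way. $\square$

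\head{Proof of Theorem 2.}
We need one more notion. Suppose that the direction of a gap is that of a lattice vector $v$. A strip is compact modulo $v$, so the pigeonhole principle gives the following.

\medskip
{\bf (D)} {\it For $\alpha<c<\beta$ and $\eps>0$ there is $R$ such that every path of diameter at least $R$ in $\{f<c\}$ or in $\{f>c\}$ has a chord within $\eps$ of a nonzero multiple of $v$.}
\medskip

Call a nonzero lattice vector $v\in\Pi$ {\bf closed} in a leaf if the leaf contains two paths such that each leads from a point to its translate by a nonzero multiple of $v$, and all values of $f$ on the first are below all values on the second. This property persists under small changes of $f$, of the leaf, and of the plane among planes containing $v$. By (D), $v$ is closed exactly when $f$, restricted to the closure of the leaf, has a gap of direction $v$.

A Morse function on a 2-torus with distinct critical values has a noncontractible regular level curve. Indeed, the rank of the image of $H_1$ of a sublevel set in $H_1(T^2)$ grows by at most one at a time, so it takes the value 1. The class of such a curve is a closed vector.

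Suppose now that an open set $\F\times U$ contains no stable pair. We may assume that $\F$ is convex, and that $U$ consists of the graphs of a ball of linear maps $\Pi_0\to\Pi_0^\perp$. Steps 1--3 show that, for planes near $\Pi_0$, all closed vectors lie in one hyperplane. Steps 4--6 derive a contradiction by counting the crossings of a loop with the level $\alpha=\beta$.

\head{Step 1. Slices have uniform gaps.}
Let $H=\ker\tau$, where $\tau$ is a primitive integral form, and suppose that $V=\{\Pi\in U:\Pi\subset H\}$ is nonempty. The set $V$ is convex and 2-dimensional. For $\Pi\in V$, let $\alpha_t,\beta_t$ be the thresholds of $f$ on the 3-torus $\tau=t$, where $t\in\R/\Z$. We call these tori {\bf slices}.

We claim that $\alpha_t\le\beta_s$ for all $s,t$ and all $f\in\F$. Otherwise take $\beta_s<b<a<\alpha_t$. By (A), for all pairs near $(f,\Pi)$, the paths in $\{f'<a\}$ that touch the slice $t$ have uniformly bounded diameter. So do the paths in $\{f'>b\}$ that touch the slice $s$. A path along which $\tau$ varies by 1 touches every slice. Hence $(f,\Pi')$ is stable for nearby $\Pi'\not\subset H$, contrary to our assumption.

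For $s\ne t$, apply the claim to $f\pm h(\tau)$, where $h$ is a small smooth function with $h(t)>h(s)$. Adding the two inequalities gives
\begin{equation}\label{gap}
(\beta_s-\alpha_s)+(\beta_t-\alpha_t)\ge2\bigl(h(t)-h(s)\bigr)>0\qquad\mbox{for all }\Pi\in V.
\end{equation}

\head{Step 2. One rational plane for each hyperplane.}
We show that there is a rational 2-plane $L_H\subset H$ containing all closed vectors of all pairs in $\F\times V$. In this step ``generic'' means generic in $H$, that is, containing no nonzero lattice vector.

Let $\Pi\in V$ be generic. In a slice with a gap, Theorem 1 for $m=3$ gives a unique rational plane $L\subset H$ containing the direction of the gap. By stability, $L$ is locally constant in $(f,t,\Pi)$. By (\ref{gap}), the slices with a gap form a circle with at most one point removed. Since $\F$ is connected, $L=L(\Pi)$ depends only on $\Pi$.

Fix $f$, two different slices, and an irrational plane $\Pi_*\in V$. Its leaves are dense in the slices. We prove the following.

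\medskip
$(*)$ {\it One of the two slices has a gap for $\Pi_*$ such that $L(\Pi)$, for all generic $\Pi$ near $\Pi_*$, is one and the same plane containing the direction of this gap.}
\medskip

Take generic planes $\Pi_k\to\Pi_*$. By (\ref{gap}), after passing to a subsequence, we find $c$, $\delta>0$ and one of the two slices in which $\{f<c-\delta\}$ and $\{f>c+\delta\}$ percolate for every $\Pi_k$. We work in this slice. By (A), $\Pi_*$ has a gap containing $c$. If its direction is irrational, $(*)$ follows from Theorem 1. So suppose that it is the direction of a lattice vector $v$.

Choose $\eps$ so that $f$ varies by less than $\delta/2$ over distances up to $10\eps$, and take $R\ge2\eps$ from (D). Consider a neighborhood of $\Pi_*$ in $V$ whose planes deviate from one another by at most $\eps/2$ over the distance $3R$. In it fix one plane $\Pi_k$, with gap direction $u_k$, and take any generic plane $\Pi=\ker\nu$, where $\nu$ is a unit linear form on $H$.

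Cut a long path of $\Pi_k$ in $\{f>c+\delta\}$ into pieces of diameter $2R$ and a remainder. By (A) and (D), each piece has a chord within $2\eps$ of some $jv$ with $j\ne0$. Adding a short segment, we obtain a detour that is closed in the torus and has displacement $jv$. Since $v\in\Pi_*$ and $v\notin\Pi$, we have $0<|\nu(jv)|\le\eps$. Along each piece $\nu$ varies by at most $\eps$.

Insert each detour into the path a suitable number of times, forward or backward, so as to bring $\nu$ back within $\eps$ of its initial value. Along the resulting curve $\nu$ stays within $6\eps$ of that value. Projecting the curve to a leaf of $\Pi$ gives a path in $\{f>c+\delta/2\}$. Modulo $\R v$, the new path and the old one are within a bounded distance of each other, and $u_k$ is not parallel to $v$. So we get arbitrarily long paths of $\Pi$, each within a bounded distance of a translate of $P=\R v+\R u_k$.

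The same applies to $\{f<c-\delta\}$. Hence $\Pi$ has a gap, and its direction $L(\Pi)\cap\Pi$ lies in $P$. Since $L$ is locally constant and $\Pi$ can be varied, $L(\Pi)=P$. This proves $(*)$.

The rational planes form a countable set, which does not disconnect $V$. So $L(\Pi)$ is a constant plane $L_H$. Finally, a closed vector $v$ of a pair in $\F\times V$ remains closed, in two different slices, for some nearby irrational $\Pi_*\in V$ containing $v$. By $(*)$, $v\in L_H$.

\head{Step 3. One hyperplane for all planes.}
Suppose that $H\cap H'\in U$ for rational hyperplanes $H,H'$. Choose $f\in\F$ that is Morse with distinct critical values on a leaf of $H\cap H'$. This leaf has a closed vector, so $L_H\cap L_{H'}\ne0$.

Take small neighborhoods $\mathcal H_1,\dots,\mathcal H_5$ of five different hyperplanes through $\Pi_0$, so that hyperplanes from different neighborhoods intersect in a plane of $U$. Fix rational $H_i\in\mathcal H_i$, $i\le4$, with zero common intersection. For rational $H\in\mathcal H_5$, the planes $L_{H_1},\dots,L_{H_4},L_H$ are pairwise intersecting lines of $\R P^3$. They have no common point, so they are coplanar. Thus $L_H$ lies in the rational hyperplane $\ker\mu$ spanned by $L_{H_1},\dots,L_{H_4}$. We take $\mu$ primitive.

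Every rational plane near $\Pi_0$ lies in a rational $H\in\mathcal H_5$, and a closed vector remains closed for some nearby rational plane. So, after shrinking $U$,
\begin{equation}\label{mu}
\mu(v)=0\quad\mbox{for every closed vector $v$ of every pair in }\F\times U.
\end{equation}

\head{Step 4. A minimal cut.}
Fix a primitive lattice vector $w$ with $|\mu(w)|\ge2$ and a plane $\Pi\in U$ that contains $w$ and has dense leaves. In $T^4$ these leaves are cylinders $\Pi/\Z w$.

No $f\in\F$ has a gap for $\Pi$. Indeed, the direction $w$ is excluded by (\ref{mu}). Any other direction lies in at most one rational hyperplane, since otherwise $\Pi$ would lie in one, and Theorem 1 would then give a stable pair. Write $c(f)=\alpha=\beta$. This is a continuous function on $\F$.

A {\bf cut} for $f$ is a loop of class $w$ in a leaf that meets the level $c(f)$ in finitely many points, at which it is smooth and $f$ has nonzero derivative along it. These points are its {\bf crossings}. They divide it into {\bf positive} and {\bf negative arcs}, according to the sign of $f-c(f)$. Let $N$ be the least number of crossings, over all $f\in\F$ and all cuts. A cut keeps its number of crossings under small translations and small changes of $f$.

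We use the classification of singularities in generic families with two parameters \cite{AGV}. For an open dense set of $f\in C^\infty(T^4)$, every critical point on every leaf has the local form ${\rm const}\pm y_1^2\pm y_2^k$ with $2\le k\le4$. For such $f$ the levels in the leaves are locally finite graphs, with vertices of valence 0, 2 or 4 and with alternating signs in the sectors at a vertex. In particular, cuts exist. Fix such an $f\in\F$ with a simple piecewise smooth cut $\lambda$ having $N$ crossings, and put $c=c(f)$.

We claim that $N\ge4$. Choose a lattice vector $w'$ with $\mu(w')=1$ far out along the line $\Pi\cap\ker\mu$. The rational plane $\Pi'=\R w+\R w'$ is close to $\Pi$. Move $\lambda$ to a leaf of $\Pi'$, keeping its class, and perturb $f$ to be Morse with distinct critical values on this 2-torus. Some regular level $c'$ contains a noncontractible curve. It contains at least two, because it is a boundary.

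By (A), $c'$ is close to $c$, so the loop meets this level exactly $N$ times. By (\ref{mu}), the class of each of the two curves generates $\Pi'\cap\Z^4\cap\ker\mu$. Its intersection number with $w$ is therefore $\pm\mu(w)$. Hence $N\ge2|\mu(w)|\ge4$.

\head{Step 5. A trajectory meets a minimal cut at most twice.}
Fix a small closed ball $D\subset\R^4$ about 0 such that the loops $\lambda+x$, $x\in D$, are cuts with $N$ crossings. We call them {\bf copies} of $\lambda$. Lift a copy to a plane and number its crossings $q_i$ in order, so that $q_{i+N}=q_i+w$.

Let a loop of class $w$ run along a simple curve $\sigma$ in the level $c$ on a cylinder. We allow two cases: $\sigma$ is the whole loop, or $\sigma$ is an arc which the loop enters and leaves transversally. {\it After a small change of $f$, the passage along $\sigma$ costs at most two crossings.}

To see this, choose a smooth function $h$ on $T^4$ that is constant near each vertex and each end of $\sigma$, and has nonzero derivative along $\sigma$ outside short plateaus. If $\sigma$ is an arc, make $h$ monotone on it, in the sense in which $f$ varies as the loop enters. If $\sigma$ is closed, give $h$ one maximal and one minimal plateau. Put $f'=f+\eps h$ with $\eps>0$ small.

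On $\sigma$, slightly prolonged along the loop if it is an arc, $f'$ has at most two intervals of monotonicity. So the value $c(f')$ is taken either in two places, with a change of sign at each, or in at most one place. A place is a transversal crossing or a plateau. Near a plateau the level of $f'$ is a star with at most four arms. The plateau can therefore be bypassed with one crossing if the sign changes, and with at most two if it does not.

The minimality of $N$ now has two consequences.

(a) The level $c$ contains no noncontractible loop on any cylinder, because $2<N$. So each trajectory of level $c$ in a plane is disjoint from its translates by nonzero multiples of $w$.

(b) No trajectory contains $q_i$ and $q_j$ with $2\le j-i<N$. Otherwise we could trade $j-i+1\ge3$ crossings for at most two.

It follows that {\it a trajectory meets a lifted copy in at most two points, and these are consecutive crossings.} Indeed, suppose that a simple path in the trajectory joins two nonconsecutive crossings. Divide it at its intersections with the copy. Each piece lies on one side of the copy. The indices of its ends differ by less than $N$, since otherwise it would meet its translate by $w$. By (b) they differ by 1. The first two pieces then join some $q_i$ to $q_{i\pm2}$, contrary to (b).

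\head{Step 6. The contradiction.}
We first show that {\it some trajectory $Z_1$ contains both ends of a positive arc of some lifted copy.} Suppose not. Call one end of the cylinders the upper end. Since the leaves are dense, far above any copy $\lambda+x$ its cylinder contains a copy $\lambda+x'$ with $x'$ interior to $D$. Let $I$ be a positive arc of the lower copy. Let $C$ be the component containing $I$ of the set $\{f>c\}$ in the closed annulus between the two copies.

The set $C$ contains no noncontractible loop, since $\beta=c$. It contains no other positive arc of the lower copy, since a shortcut through $C$ would give a cut with fewer crossings. If $C$ missed the upper copy, its boundary would contain a path in the level that joins the ends of $I$ and is homotopic to $I$. We have excluded this. So $C$ contains a positive arc of the upper copy.

Mark a point on each positive arc of $\lambda$, and hence of each copy; we may assume $D$ small enough for this. We have shown that each marked point is joined in $\{f>c\}$ to a marked point of a higher copy. Small translates of the joining path serve for all nearby $x$. By compactness of $D$, all these paths can be chosen in $\{f>c+\delta\}$ with one $\delta>0$. Concatenating them, we get $\beta>c$, which is false. So $Z_1$ exists. In the same way, some trajectory $Z_2$ contains both ends of a negative arc of some lifted copy.

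Next, {\it $Z_1$ and $Z_2$ are disjoint in $T^4$.} Otherwise, after a lattice translation, they are one trajectory $Z$. By Step 5 it meets each of the two lifted copies only at the ends of the indicated arc. By (a), it meets a strip containing both copies in a bounded set. Walk from $Z$ along the first copy far in the direction $-w$, cross to the second copy, and return along it to $Z$.

This walk meets $Z$ only at its ends. It starts in $\{f<c\}$ and finishes in $\{f>c\}$. Closing it up inside $Z$, we get a closed curve in the plane that crosses the rest of the level an odd number of times. This is impossible, because the rest of the level is a locally finite graph with even valences.

Finally, let $\sigma_1\subset Z_1$ and $\sigma_2\subset Z_2$ join the ends of the two arcs. Choose a smooth function $h$ on $T^4$ equal to $-1$ near $\sigma_1$ and to $1$ near $\sigma_2$. Put $f'=f+\eps h$ with $\eps>0$ small. At least one of the inequalities $c(f')>c-\eps$ and $c(f')<c+\eps$ holds. In the first case replace the positive arc by $\sigma_1$, on which $f'=c-\eps<c(f')$. In the second case replace the negative arc by $\sigma_2$. Either way we obtain a cut for $f'$ with $N-2$ crossings. This contradiction proves Theorem 2. $\square$

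\head{Proof of the Corollary.}
Stable pairs form an open dense set. So the functions $f$ that form a stable pair with some plane defined by a point of $O$ make up an open dense set. For such $f$ these planes form an open set, which contains rational planes. This gives $l_j$, $U_j$, the hyperplane and the strips.

By (B), these planes have gaps. If the plane is generic and $\alpha<c<\beta$, apply Theorem 1 with $b<c<a$. Then (B) shows that noncompact components persist in every leaf. If $c\notin[\alpha,\beta]$, their absence persists by (A). The last assertion follows by letting $O$ run through a countable base. $\square$

\bigskip
{\bf Remarks}: 1. The rational directions cannot be prescribed, even for generic $f$. Let $\Pi$ be the $(x^1,x^2)$-plane, and let $f$ be close to
$$(2+\cos2\pi x^3)\cos2\pi x^1+2\cos2\pi x^2 .$$
The vector $e_2$ is closed in the leaves with $x^3=0$, and $e_1$ is closed in the leaves with $x^3=1/2$. By Theorem 1 for $m=2$, some leaf has no gap, say $\alpha=\beta=c$ on it. If $f$ has only the singularities listed in Step 4, the level $c$ on this 2-torus is a finite graph whose faces contain no noncontractible loops. One of its components then lifts to a doubly periodic net, which lies in no strip.

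2. For $m=3$ the regularity of trajectories when $\alpha<\beta$ is due to Dynnikov \cite{D2}. For $m\ge4$ it is stated as an open question in \cite{DMN,M}, and Theorem 1 gives the strips for all $m$. For fixed $f$ the sets $\{\Pi:\alpha=\beta=c\}$ are pairwise disjoint, so all but countably many have measure zero. For each remaining level $c$, the trajectories are compact or lie in strips, stably, for an open set of planes of full measure. At these levels this proves the full-measure conjecture of \cite{N2} for the first theorem of that note.

3. Theorem 2 is proved only for $m=4$. The second theorem of \cite{N2}, on 3-cycles, is a separate statement and is not treated here. Nor do we reprove three additions made in \cite{DN}: that regular open trajectories run through their strips, that compact ones have bounded size at every level, and that the residual set in the Corollary can be taken open.

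\end{document}
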